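\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{{\bf e}}
\newcommand{\hv}{{\bf h}}
\newcommand{\mv}{{\bf m}}
\newcommand{\sv}{{\bf s}}
\newcommand{\tv}{{\bf t}}
\newcommand{\vv}{{\bf v}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\zerov}{{\bf 0}}
\newcommand{\Id}{{\bf I}}
\newcommand{\Qm}{{\bf Q}}
\newcommand{\Vm}{{\bf V}}
\newcommand{\Xm}{{\bf X}}
\newcommand{\Ym}{{\bf Y}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}

\begin{document}

\title{A Short Proof of the Stability of \\ Bernstein's Theorem for Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
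Mahvari and Kramer showed that if two independent random vectors have an
$\epsilon$-dependent sum and difference, then their characteristic functions
are within a constant times $\epsilon$ of Gaussian ones with a common
covariance matrix. A short, self-contained proof is given that uses one product
inequality and a maximum principle on line segments. The resulting constant is
explicit and depends on the dimension only. An example shows that this
dependence cannot be removed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Kac~\cite{Kac} and Bernstein~\cite{Bernstein} discovered that Gaussian
distributions can be recognized from the independence of a sum and a
difference. The vector statement is as follows; see also~\cite{GO}.

\begin{theorem}
\label{thm:Bernstein}
Let $\Xm_1,\Xm_2$ be independent random vectors in $\R^d$ whose sum is
independent of their difference. Then both vectors are Gaussian, and their
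covariance matrices agree.
\end{theorem}

A stability theorem says that the conclusion nearly holds when the hypothesis
nearly holds. Our subject is the stability theorem of Mahvari and
Kramer~\cite{MK}, who applied it to channels with additive Gaussian noise.

\subsection{Stability of Bernstein's Theorem}

Early results for scalars compare distribution functions and are surveyed
in~\cite{Lukacs}. Klebanov and Yanushkyavichyus~\cite{KY1,KY2} instead measured
both the dependence and the distance from a Gaussian by the supremum norm of
characteristic functions (c.f.s). They proved that dependence $\epsilon$ forces
a distance of order $\epsilon$, and that this order is optimal. Their proof
first approximates the c.f.s near the origin, and then extends the
approximation by repeatedly doubling the argument.

\subsection{Multivariate Stability}

Gabovi{\v c}~\cite{Gabovic} studied vectors in the L\'evy metric. The linear
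bound for vector c.f.s, with a common covariance matrix,
is~\cite[Thm.~10]{MK}, and its local version is~\cite[Thm.~9]{MK}.

The local proof in~\cite{MK} follows~\cite{KY1} and rests on stability theorems
of Hyers, Skof, and Kominek for Cauchy's
equation~\cite{Hyers,Skof,Kominek}. The global proof treats degenerate
distributions separately and then applies a bound on c.f.s
from~\cite{Ushakov}. Its constant and its threshold for $\epsilon$ are built
from quantities that are chosen after the two distributions are given. The
later paper~\cite{MK2} reuses these steps for general linear forms, and we know
of no simpler proof in the literature.

\subsection{Motivation and Method}

We wish to prove both theorems directly and with constants that are uniform
over all distributions. We keep the local-to-global plan of~\cite{KY2,MK} and
change how it is carried out.
\begin{itemize}
\item The hypothesis is used once, to obtain a product inequality. This
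inequality supplies the approximately quadratic logarithms, the common
covariance matrix, and the doubling relation.
\item A maximum principle on segments replaces the stability theory of Cauchy's
equation.
\item The region for the local theorem is read off from a Gaussian
approximation found at the previous scale. This makes the constant uniform, and
degenerate distributions need no separate treatment.
\end{itemize}

Several ingredients have precedents. The error-free form of the product
inequality is a case of Satomi's six-point identity~\cite{Satomi}. The maximum
principle and its iteration are standard for approximately convex
functions~\cite{HU,Cholewa,Laczkovich,BK}, and the polarization step goes back
to Jordan and von Neumann~\cite{JvN}. The doubling recursion is
from~\cite{KY2,MK}, and the shift that makes the covariance matrix positive
semi-definite is from~\cite{MK}. All of these steps are proved below.

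\subsection{Organization}

Sec.~\ref{sec:prelim} fixes notation and Sec.~\ref{sec:lemmas} proves two
lemmas. Sec.~\ref{sec:theorems} states and proves the local theorem
(Theorem~\ref{thm:local}) and the main theorem (Theorem~\ref{thm:global}).
Sec.~\ref{sec:conclusions} has closing remarks. The Appendix, which the proofs
do not use, shows that the constant must grow with the dimension.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic Notation}

As in~\cite{MK}, $j=\sqrt{-1}$, $\|\cdot\|$ is the 1-norm, and $\|\cdot\|_2$ is
the Euclidean norm. The standard basis of $\R^d$ is $\ev_1,\dots,\ev_d$. We set
\begin{align*}
    \Kc=\{\tv:\|\tv\|\le 1\}, \qquad \Bc_R=\{\tv:\|\tv\|_2\le R\}
\end{align*}
and $L=\lceil\log_2(d+1)\rceil$, so that $1\le L\le d$. For $i\in\{1,2\}$, the
other index is $i'=3-i$.

\subsection{Characteristic Functions}

The c.f.\ $f_{\Xm}(\tv)={\rm E}[e^{j\tv^T\Xm}]$ is continuous, has modulus at
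most one, and satisfies $f_{\Xm}(\zerov)=1$ and
$f_{\Xm}(-\tv)=f_{\Xm}(\tv)^*$. We abbreviate $f_{\Xm_i}$ as $f_i$.

\begin{definition}[See {\cite[Def.~1]{MK}}]
Two random vectors $\Ym_1,\Ym_2$ are \emph{$(\epsilon,T)$-dependent} if their
joint c.f.\ satisfies
\begin{align*}
    |f_{\Ym_1,\Ym_2}(\sv,\tv)-f_{\Ym_1}(\sv)f_{\Ym_2}(\tv)|\le\epsilon
\end{align*}
whenever $\|\sv\|,\|\tv\|\le T$. For $T=\infty$ they are called
\emph{$\epsilon$-dependent}.
\end{definition}

\subsection{Gaussian Vectors}

A \emph{Gaussian pair} consists of two c.f.s
\begin{align*}
    \Phi_i(\tv)=e^{j\mv_i^T\tv-\frac12\tv^T\Qm\tv}, \quad i=1,2
\end{align*}
with $\mv_1,\mv_2\in\R^d$ and one positive semi-definite matrix $\Qm$, which
may be singular. A linear substitution for $\tv$ turns a Gaussian pair into a
Gaussian pair. Moreover, $|\Phi_1|=|\Phi_2|$ and
\begin{align}
    \Phi_i(2\tv)=\Phi_i(\tv)^2\,|\Phi_{i'}(\tv)|^2 .
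    \label{eq:gauss-doubling}
\end{align}

\section{Stability Lemmas}
\label{sec:lemmas}

The first lemma expresses that a function close to a product has small
$2\times2$ minors.

\begin{lemma}
\label{lemma:product}
Let $\Xm_1,\Xm_2$ be independent with an $(\epsilon,T)$-dependent sum and
difference. For $i=1,2$ and $\|\xv\pm\hv\|\le T$ we have
\begin{align}
    \Big|f_i(\xv+\hv)f_i(\xv-\hv)-f_i(\xv)^2|f_{i'}(\hv)|^2\Big|\le4\epsilon .
    \label{eq:product}
\end{align}
\end{lemma}
\begin{proof}
By symmetry, take $i=1$. Let $a$ and $b$ be the c.f.s of the sum and the
difference. Their joint c.f.
\begin{align*}
    F(\sv,\tv)=f_1(\sv+\tv)f_2(\sv-\tv)
\end{align*}
is within $\epsilon$ of $a(\sv)b(\tv)$ for $\|\sv\|,\|\tv\|\le T$. All these
functions have modulus at most one, so $F(\sv,\sv)F(\tv,\tv)$ and
$F(\sv,\tv)F(\tv,\sv)$ are both within $2\epsilon$ of
$a(\sv)b(\sv)a(\tv)b(\tv)$. For $\sv=(\xv+\hv)/2$ and $\tv=(\xv-\hv)/2$, they
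are the two products in~\eqref{eq:product}.
\end{proof}

Call a function $A:\Kc\to\R$ \emph{$\theta$-affine} if
\begin{align*}
    |A(\xv+\hv)+A(\xv-\hv)-2A(\xv)|\le\theta
\end{align*}
whenever $\xv\pm\hv\in\Kc$.

\begin{lemma}
\label{lemma:affine}
If $A$ is bounded, odd, and $\theta$-affine, then
\begin{align*}
    \Big|A(\tv)-\sum_{k=1}^d t_kA(\ev_k)\Big|\le L\theta, \quad \tv\in\Kc .
\end{align*}
\end{lemma}
\begin{proof}
After subtracting the linear function, we may assume that $A$ vanishes at
$\zerov$ and at all $\pm\ev_k$. Consider a segment in $\Kc$. Let $M$ be the
supremum of $|A|$ on it, and let $M_0$ be the larger value of $|A|$ at its
endpoints. Every point of the segment is midway between the nearer endpoint and
some point of the segment. Thus $2M\le M_0+M+\theta$, i.e., $M\le M_0+\theta$.

A convex combination of $2^n$ points lies on a segment joining two convex
combinations of $2^{n-1}$ of them. By induction, $|A|\le n\theta$ at every
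convex combination of at most $2^n$ of the points $\zerov,\pm\ev_k$. Each
$\tv\in\Kc$ is a convex combination of $d+1\le2^L$ such points.
\end{proof}

\section{Stability Theorems}
\label{sec:theorems}

The next two theorems contain Theorems~9 and~10 of~\cite{MK}, respectively; see
Sec.~\ref{subsec:discussion}. They make no assumptions on moments, densities,
or supports.

\begin{theorem}
\label{thm:local}
Let $\Xm_1,\Xm_2$ be independent random vectors in $\R^d$ with an
$(\epsilon,T)$-dependent sum and difference, where $0<T<\infty$. Assume that
$|f_i(\tv)|\ge p>0$ for $\|\tv\|\le T$ and $i=1,2$. If
$0\le\epsilon\le p^2/(80dL)$, then there is a Gaussian pair with
\begin{align}
    |f_i(\tv)-\Phi_i(\tv)|\le\frac{160\,dL}{p^2}\,\epsilon\,|\Phi_i(\tv)|
    \label{eq:local}
\end{align}
for $\|\tv\|\le T$ and $i=1,2$.
\end{theorem}

\begin{theorem}
\label{thm:global}
Let $\Xm_1,\Xm_2$ be independent random vectors in $\R^d$ with an
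$\epsilon$-dependent sum and difference, and set $C=10^5d^2L$. If
$0\le\epsilon\le1/(12C)$, then there is a Gaussian pair with
\begin{align}
    |f_i(\tv)-\Phi_i(\tv)|\le C\epsilon
    \label{eq:global}
\end{align}
for all $\tv\in\R^d$ and $i=1,2$. The case $\epsilon=0$ is
Theorem~\ref{thm:Bernstein}.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:local}}

Rescale so that $T=1$. Let $g_i=u_i+jw_i$ be the continuous logarithm of $f_i$
on $\Kc$ with $g_i(\zerov)=0$. Then $u_i$ is even and non-positive, and $w_i$
is odd.

For $\xv\pm\hv\in\Kc$, Lemma~\ref{lemma:product} shows that the quotient
\begin{align*}
    \frac{f_i(\xv)^2|f_{i'}(\hv)|^2}{f_i(\xv+\hv)f_i(\xv-\hv)}
\end{align*}
is within $4\epsilon/p^2\le1/2$ of one. Its principal logarithm is therefore
continuous and has modulus at most $\theta:=8\epsilon/p^2$. These pairs
$(\xv,\hv)$ form a convex set, on which a continuous logarithm is determined by
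its value at the origin. Hence
\begin{align}
    |g_i(\xv+\hv)+g_i(\xv-\hv)-2g_i(\xv)-2u_{i'}(\hv)|\le\theta .
    \label{eq:second-difference}
\end{align}

The imaginary part of~\eqref{eq:second-difference} says that $w_i$ is
$\theta$-affine. Lemma~\ref{lemma:affine} thus provides $\mv_i\in\R^d$ with
\begin{align}
    |w_i(\tv)-\mv_i^T\tv|\le L\theta, \quad \tv\in\Kc .
    \label{eq:phase}
\end{align}

For the real part, define
\begin{align*}
    \beta(\xv,\yv)=u_1\Big(\frac{\xv+\yv}{2}\Big)-u_1\Big(\frac{\xv-\yv}{2}\Big),
    \quad \xv,\yv\in\Kc .
\end{align*}
This function is symmetric and odd in each argument, and
$\beta(\tv,\tv)=u_1(\tv)$. By~\eqref{eq:second-difference}, the second
differences of its two terms in $\xv$, with step $\hv$, are both within
$\theta$ of $2u_2(\hv/2)$. So $\beta$ is $2\theta$-affine in each argument.
Apply Lemma~\ref{lemma:affine} to $\beta(\cdot,\tv)$ and then to each
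$\beta(\ev_k,\cdot)$. For the symmetric matrix $\widetilde\Qm$ with entries
$-2\beta(\ev_k,\ev_\ell)$, this gives
\begin{align}
    \big|u_1(\tv)+\tfrac12\tv^T\widetilde\Qm\tv\big|
    \le 2L\theta+\|\tv\|\cdot2L\theta\le4L\theta
    \label{eq:modulus}
\end{align}
on $\Kc$. Since $u_1\le0$, we have $\tv^T\widetilde\Qm\tv\ge-8L\theta$ on the
sphere $\|\tv\|_2=d^{-1/2}$, which lies in $\Kc$. Therefore
$\Qm=\widetilde\Qm+8dL\theta\,\Id_d$ is positive semi-definite, and using it in
place of $\widetilde\Qm$ adds at most $4dL\theta$ to the bound
in~\eqref{eq:modulus}.

Finally, \eqref{eq:second-difference} with $\xv=\zerov$ gives
$|u_1-u_2|\le\theta/2$, so the same $\Qm$ serves both vectors. Adding the
errors, we have for $i=1,2$ and $\tv\in\Kc$
\begin{align*}
    \big|g_i(\tv)-j\mv_i^T\tv+\tfrac12\tv^T\Qm\tv\big|
    &\le\big(5L+4dL+\tfrac12\big)\theta \\
    &\le 80dL\epsilon/p^2\le1 .
\end{align*}
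The bound $|e^z-1|\le2|z|$ for $|z|\le1$ now yields~\eqref{eq:local}.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:global}}

The theorem will follow by iterating one claim: \emph{if some Gaussian pair
$\Psi_1,\Psi_2$ is within $1/12$ of $f_1,f_2$ on $\Bc_R$, then some Gaussian
pair $\Phi_1,\Phi_2$ is within $C\epsilon$ of $f_1,f_2$ on $\Bc_{2R}$.}

\subsubsection{Choosing the Region}
The set
\begin{align*}
    \Ec=\{\tv\in\Bc_R:|\Psi_1(\tv)|\ge1/3\}
\end{align*}
is a symmetric convex neighborhood of $\zerov$, and for $i=1,2$ we have
\begin{align}
    |f_i|\ge\tfrac14 \text{ on } \Ec, \qquad
    |f_i|\le\tfrac5{12} \text{ on } \Bc_R\setminus\Ec .
    \label{eq:levels}
\end{align}
Write $\Ec=\{q_1\le1,\,q_2\le1\}$ with the positive semi-definite quadratic
forms $q_1(\tv)=\|\tv\|_2^2/R^2$ and $q_2(\tv)=-\log_3|\Psi_1(\tv)|$. Let the
columns $\vv_k$ of $\Vm$ be an orthogonal basis that diagonalizes $q_2$, scaled
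so that $\max(q_1(\vv_k),q_2(\vv_k))=1$. Then $\pm\vv_k\in\Ec$, and
$\Vm\yv\in\Ec$ implies $\|\yv\|_2^2\le q_1(\Vm\yv)+q_2(\Vm\yv)\le2$. Hence
\begin{align}
    \Vm\Kc\subseteq\Ec\subseteq\sqrt{2d}\,\Vm\Kc .
    \label{eq:sandwich}
\end{align}
The vectors $\Vm^T\Xm_i$ have the c.f.s $f_i(\Vm\yv)$, so they satisfy the
hypotheses of Theorem~\ref{thm:local} with $T=1$ and $p=1/4$. Changing
variables back, we obtain a Gaussian pair with
\begin{align}
    \Delta(\tv):=\max_{i=1,2}|f_i(\tv)-\Phi_i(\tv)|\le2560\,dL\epsilon,
    \quad \tv\in\Vm\Kc .
    \label{eq:start}
\end{align}

\subsubsection{Doubling}
Let $\rho(\tv)\le1$ be the largest of the moduli of $f_1,f_2,\Phi_1,\Phi_2$ at
$\tv$. Lemma~\ref{lemma:product} with $\xv=\hv=\tv$ shows that $f_i(2\tv)$ is
within $4\epsilon$ of $f_i(\tv)^2|f_{i'}(\tv)|^2$. Compare this product
with~\eqref{eq:gauss-doubling}, replacing its four factors one at a time, to
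get
\begin{align}
    \Delta(2\tv)\le4\rho(\tv)^3\Delta(\tv)+4\epsilon, \quad \tv\in\R^d .
    \label{eq:doubling}
\end{align}
In particular, doubling $\tv$ multiplies $\Delta+2\epsilon$ by at most four.
Choose $n$ with $2\sqrt{2d}\le2^n<4\sqrt{2d}$. If $\tv\in2\Ec$, then
$2^{-n}\tv\in\Vm\Kc$ by~\eqref{eq:sandwich}, and so~\eqref{eq:start} gives
\begin{align*}
    \Delta(\tv)\le32d\,(2560\,dL+2)\,\epsilon\le C\epsilon .
\end{align*}

For the other points of $\Bc_{2R}$, use induction on the least number of
halvings that brings the point into $2\Ec$. If $\tv\in\Bc_{2R}\setminus2\Ec$,
then $\tv/2\in\Bc_R\setminus\Ec$, and by induction
$\Delta(\tv/2)\le C\epsilon\le1/12$. Thus $\rho(\tv/2)\le1/2$
by~\eqref{eq:levels}, and~\eqref{eq:doubling} gives
\begin{align*}
    \Delta(\tv)\le C\epsilon/2+4\epsilon\le C\epsilon .
\end{align*}
This proves the claim.

\subsubsection{Passing to the Limit}
By continuity, the constant pair $\Psi_1=\Psi_2=1$ is within $1/12$ of
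$f_1,f_2$ on some ball $\Bc_r$, $r>0$. Since $C\epsilon\le1/12$, the claim can
be applied repeatedly. For each $n\ge1$, it produces a Gaussian pair that
satisfies~\eqref{eq:global} on $\Bc_{2^nr}$.

All these pairs have $|\Phi_i-1|\le1/6$ on $\Bc_r$. This forces
$\tv^T\Qm\tv\le2\ln(6/5)$ on $\Bc_r$, and also $|\mv_i^T\tv|<\pi/2$ because
$\cos(\mv_i^T\tv)$ is positive throughout this ball. The parameters
$(\mv_1,\mv_2,\Qm)$ are thus bounded and converge along a subsequence. The
limit is a Gaussian pair that satisfies~\eqref{eq:global} for every $\tv$.
\hfill$\square$

\subsection{Discussion}
\label{subsec:discussion}

\subsubsection{Comparison with Existing Results}
Theorem~9 of~\cite{MK} assumes $\epsilon\le p^4/[360d^2(d+1)]$ and bounds the
relative error by $720d^2(d+1)\epsilon/p^4$ for $\|\tv\|\le T/2$. Since $p\le1$
and $L\le d$, Theorem~\ref{thm:local} allows larger $\epsilon$, gives a smaller
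error, and covers a larger region. Theorem~\ref{thm:global}
is~\cite[Thm.~10]{MK} with a constant and a threshold that depend on $d$ alone.
The threshold can be dropped if $C$ is replaced by $24C$ in~\eqref{eq:global},
because two c.f.s never differ by more than two.

\subsubsection{$\delta$-Dependent Vectors}
Suppose $\Xm_1,\Xm_2$ are only $\delta$-dependent. The function $F$ in the
proof of Lemma~\ref{lemma:product} is then within $\delta$ of the joint c.f.\
of the sum and difference, and hence within $\epsilon+\delta$ of
$a(\sv)b(\tv)$. Independence is used nowhere else, and linear maps preserve
$\delta$-dependence. Both theorems therefore hold with $\epsilon+\delta$ in
place of $\epsilon$. This recovers~\cite[Thm.~12]{MK}, which has
$\epsilon+4\delta$.

\subsubsection{Dimension}
We have not optimized $C$. The following result, proved in the Appendix, shows
that it cannot be an absolute constant.

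\begin{proposition}
\label{prop:dimension}
Let $d=4^n$, $n\ge1$. If Theorem~\ref{thm:global} holds with some constant $C$
and some positive threshold for $\epsilon$, then $C\ge n/14$.
\end{proposition}

\section{Conclusions}
\label{sec:conclusions}

The vector stability of Bernstein's theorem was derived from a product
inequality, a maximum principle, and an induction on the scale. The constant is
$O(d^2\log(d+1))$ for all distributions, and the best constant grows at least
logarithmically in $d$. The results of~\cite{MK} on differential entropies and
channels were not revisited. A natural next step is to adapt the choice of
region to the linear forms of~\cite{MK2}.

\appendix[Proof of Proposition~\ref{prop:dimension}]

The example is modeled on the Kalton--Peck map~\cite{KP}; compare the
logarithmic growth found in~\cite{BK} for quadratic approximation on Euclidean
balls. Define
\begin{align*}
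    \psi(\tau)&=\sum_{m\ge0}4^{-m}\big(1-\cos(2^m\tau)\big) \\
    f(\tv)&=\exp\Big(-\frac12\|\tv\|_2^2
            -\frac{\epsilon}{2}\sum_{k=1}^d\psi(t_k)\Big).
\end{align*}
Then $f$ is the c.f.\ of a standard Gaussian vector plus an independent
compound Poisson vector. Let $\Xm_1,\Xm_2$ be independent with this c.f.

We first check the hypothesis. For $M=\max(|\sigma|,|\tau|)$ we have
\begin{align*}
    &|2\psi(\sigma)+2\psi(\tau)-\psi(\sigma+\tau)-\psi(\sigma-\tau)| \\
    &\quad=2\sum_{m\ge0}4^{-m}\big(1-\cos(2^m\sigma)\big)\big(1-\cos(2^m\tau)\big) \\
    &\quad\le2\sum_{m\ge0}4^{-m}\min\big((2^mM)^4/4,\,4\big)\le\tfrac{16}{3}M^2
\end{align*}
where the last step splits the sum at $2^mM=2$ into two geometric series. Let
$y=\|\sv\|_2^2+\|\tv\|_2^2$. The logarithms of $f(\sv+\tv)f(\sv-\tv)$ and
$f(\sv)^2f(\tv)^2$ are both at most $-y$, and they differ by at most
$8\epsilon y/3$. The two products therefore differ by at most
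$8\epsilon ye^{-y}/3\le\epsilon$, so the sum and difference are
$\epsilon$-dependent.

Now let $\Phi$ be any Gaussian c.f., with covariance matrix $\Qm$. The average
of $\tv^T\Qm\tv$ over $\ev_1,\dots,\ev_d$ is $({\rm tr}\,\Qm)/d$, and so is its
average over the vectors with entries $\pm2^{-n}$. Hence
$|\Phi(\ev_k)|\le|\Phi(\vv)|$ for some $k$ and some such vector $\vv$, and
\begin{align*}
    2\sup_{\tv}|f(\tv)-\Phi(\tv)|&\ge f(\ev_k)-f(\vv) \\
    &=e^{-1/2}\Big(e^{-\epsilon\psi(1)/2}-e^{-\epsilon4^n\psi(2^{-n})/2}\Big).
\end{align*}
Since $1-\cos x\ge0.48x^2$ for $|x|\le1/2$, we have
\begin{align*}
    4^n\psi(2^{-n})-\psi(1)=\sum_{\ell=1}^n4^\ell\big(1-\cos2^{-\ell}\big)\ge0.48\,n .
\end{align*}
Dividing the previous bound by $\epsilon$ and letting $\epsilon\to0$ gives
$2C\ge0.24\,e^{-1/2}n\ge n/7$. \hfill$\square$

\end{document}
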